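\documentclass{article}
\usepackage{amsmath,amssymb}

\newcommand{\Si}{\Sigma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Dp}{\mathcal{D}^{\perp}}

\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\title{\sc The Chern classes of Engel degenerations, without normal forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\sc abstract} {\bf Kazarian, Montgomery and Shapiro identified the loci where
a generic oriented 2-plane field on an oriented 4-manifold fails to be Engel
with two Chern classes. We give a short proof of their theorem, based on linear
algebra in a $2\times3$ matrix of Lie brackets.}

\section{Results and Background}

\subsection{Setting and results}

Let $\D$ be a smooth field of 2-planes on a closed 4-manifold $Q$, and put
$\Dp=TQ/\D$. Viewing $\D=\D^1$ as a sheaf of vector fields, form
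$\D^2=\D+[\D,\D]$ and $\D^3=\D^2+[\D,\D^2]$. Let $n_j(q)$ be the dimension of
the space of values of $\D^j$ at $q$. We call the string $n_1n_2n_3$, which is
the beginning of the growth vector, the {\sc type} of $q$. The field is
{\sc Engel} when all points have type $234$. The other possible types are $224$,
$233$, $223$ and $222$. They make up the degeneration loci
$$\Si_1=\{n_2=2\},\qquad \Si_2=\{n_3\le3\},\qquad
\Si=\Si_1\cup\Si_2,\qquad C=\Si_1\cap\Si_2 .$$

The type of $q$ depends only on the 2-jet of $\D$ at $q$. In the manifold $J$ of
2-jets of plane fields on $Q$, each degenerate type is a submanifold (Lemma 1).

{\sc Definition.} $\D$ is {\sc generic} if its jet extension $j^2\D:Q\to J$ is
transverse to these four submanifolds.

This is the transversality assumption of \cite{KMS}, imposed type by type and on
2-jets only.

A co-oriented surface $S$ that is closed in an open set $U\subset Q$ has a dual
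class $[S]\in H^2(U;\Z)$, whose value on a transverse cycle is the intersection
number. The set $\Si$ is singular along $C$, so for it we use the following
convention.

{\sc Definition.} Suppose that $C$ is a smooth curve and $\Si\setminus C$ is a
co-oriented surface. Then $\Si$ {\sc represents} $c\in H^2(Q;\Z)$ if $c$ is the
unique class whose restriction to $Q\setminus C$ is $[\Si\setminus C]$.

Any 2-cycle can be moved off $C$ and made transverse to $\Si\setminus C$. Its
intersection number with $\Si$ is then the value of $c$ on it, and so depends
only on its homology class in $Q$. This is the sense in which \cite{KMS} uses the
word. Here is the main theorem of that paper.

\begin{theorem}
Let $Q$ and $\D$ be oriented. If $\D$ is Engel, then $c_1(\Dp)=0$ and
$c_1(\D^*)=0$. Generic plane fields are $C^\infty$-dense, and for generic $\D$
the following hold.
\begin{enumerate}
\item[(a)] $\Si_1$ is a smooth closed surface with a canonical co-orientation,
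and $[\Si_1]=c_1(\Dp)$.
\item[(b)] $C$ is a smooth closed 1-manifold which bounds a compact oriented
region of $\Si_1$. In particular it is homologous to zero in $\Si_1$.
\item[(c)] $\Si\setminus C$ is a smooth surface, with a co-orientation for which
$\Si$ represents $c_1(\D^*)$. On $\Si_1\setminus C$ this co-orientation is the
canonical one inside the region of (b), and the opposite one outside it.
\end{enumerate}
\end{theorem}

{\sc Remark.} The statement in \cite{KMS} allows $\Si_1$ finitely many singular
points. By (a) there are none. Proposition 1 below adds that genericity is an
open condition, and describes $\Si_2$ near $C$.

The same proof gives the mod 2 classes when no orientations are assumed. Write
$d_i=w_i(\D)$ and $q_i=w_i(TQ)$.

\begin{theorem}
For generic $\D$ one has, in $H^*(Q;\Z_2)$,
$$[\Si_1]=q_2+d_2+d_1^2,\qquad [\Si]=d_2+d_1q_1+q_1^2,$$
$$[\Si_2]=[\Si]+[\Si_1],\qquad [C]=q_1[\Si_1].$$
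\end{theorem}

\subsection{Acknowledgement of earlier work}

The sections $\delta_1,\delta_2$ used below come from \cite{KMS}, as does the
idea of reading the Chern classes from their zeros, on cycles that miss $C$. The
labour in \cite{KMS} lies in proving transversality. That proof uses
Zhitomirskii's classification \cite{Zh}, which gives five normal forms, two of
them with a functional modulus, and leaves out isolated points of codimension 4.
It then treats $\Si$ as a Whitney stratified set and checks a condition on the
link of $C$.

Kazarian and Shapiro \cite{KS} treat arbitrary ranks and dimensions, using a
bundle of free Lie algebras and Fulton's determinantal formula. Their classes are
mod 2, so they recover Theorem 2 but not Theorem 1. They also study the map from
jets to matrices of brackets, in the frames used in Lemma 1. That lemma is the
most elementary case of this kind of transversality, and the idea behind it is
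not new; see also \cite{MA}.

The simplification offered here is that this one matrix controls all of Theorem
1. The second section factors as $\delta_2=B\delta_1$, and $C$ is the zero set of
$\det B$ on $\Si_1$. No normal form, link condition or determinantal formula is
needed.

\subsection{Brackets of a rank two distribution}

Take a local frame $X_1,X_2$ of $\D$ and put $Z=[X_1,X_2]$. Define local sections
of $\Dp$ by
$$z=Z,\qquad a_1=[X_1,Z],\qquad a_2=[X_2,Z]\pmod{\D}.$$
In a frame of $\Dp$ they are the columns of a $2\times3$ matrix $M=(z,a_1,a_2)$.
At each point $\D^2/\D$ is spanned by $z$, and $\D^3/\D$ by all three columns.
With $t=a_1\wedge a_2$, the degenerate types are therefore as follows.
$$\begin{array}{c|c|c|c}
\mbox{type}&\mbox{open condition}&\mbox{equations}&\mbox{number of equations}\\
\hline
224& t\ne0 & z=0 & 2\\
233& z\ne0 & z\wedge a_1=z\wedge a_2=0 & 2\\
223& (a_1,a_2)\ne0 & z=0,\ t=0 & 3\\
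222& & M=0 & 6
\end{array}$$

Consider another frame $X_i'=\sum_j g_{ij}X_j$, and let $\varphi=\det g$. Then
$Z'-\varphi Z$ is a section of $\D$. By the Leibniz rule, $z'=\varphi z$ and
$a_i'=\varphi\sum_jg_{ij}a_j+\lambda_iz$ for some functions $\lambda_i$. Hence
\begin{equation}\label{change}
z'=\varphi z,\qquad
z'\wedge a_i'=\varphi^2\sum_jg_{ij}\,z\wedge a_j,\qquad
t'=\varphi^3t\ \mbox{ where } z=0 .
\end{equation}

Suppose that $Q$ and $\D$, and hence $\Dp$, are oriented. Choose positive area
forms on $\D$ and $\Dp$, so that $\wedge$ takes real values. By (\ref{change}),
the frames of area one give globally defined objects
$$\delta_1=z\in\Gamma(\Dp),\qquad
\delta_2=(X_i\mapsto z\wedge a_i)\in\Gamma(\D^*),\qquad t:\Si_1\to\R .$$
Other positive frames or area forms multiply each of these by a positive
function. This affects neither zeros, transversality nor co-orientations. From
the table,
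\begin{equation}\label{zeros}
\Si_1=\{\delta_1=0\},\qquad \Si=\{\delta_2=0\},\qquad
C=\{q\in\Si_1:t(q)=0\}.
\end{equation}

\section{Obstruction theory and proofs}

We use three standard facts.

\begin{enumerate}
\item[(T)] {\it Thom's transversality theorem} \cite[\S2.3]{EM}. Given finitely
many submanifolds of the space of $r$-jets of sections of a fibre bundle, the
sections whose $r$-jet extension is transverse to all of them are
$C^\infty$-dense.

\item[(E)] {\it Zeros represent the Euler class} \cite{BT,MS}. Let $s$ be a
section of an oriented plane bundle $E$ over a manifold, transverse to the zero
section. Then $ds$ identifies the normal bundle of $s^{-1}(0)$ with $E$. With
this co-orientation, $[s^{-1}(0)]=c_1(E)$. For a bundle of rank $k$, without
orientations, $[s^{-1}(0)]=w_k(E)$ mod 2.

\item[(R)] {\it Removing a curve.} If $C\subset Q$ is a closed 1-manifold, then
the restriction $H^2(Q)\to H^2(Q\setminus C)$ is injective. Indeed, $C$ has
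codimension 3, so $H^2(Q,Q\setminus C)=0$ by the Thom isomorphism
\cite[\S10]{MS}.
\end{enumerate}

\begin{lemma}
Near any point of $J$, frames can be chosen so that $M$ is a submersion to
$\R^6$. Each degenerate type is a submanifold of $J$, on which the equations in
the table have independent differentials.
\end{lemma}

{\sc Proof.} Choose coordinates $x_1,\dots,x_4$ on $Q$ in which the given plane
is complementary to the span of $\partial_3,\partial_4$. Call vector fields in
this span vertical, and use $\partial_3,\partial_4$ as a frame of $\Dp$. A nearby
plane field has a unique frame $X_i=\partial_i+f_i$, $i=1,2$, with $f_i$
vertical. Local coordinates on $J$ are $x$ and the derivatives of $f_1,f_2$ of
order at most 2. The brackets are vertical, and equal
$$z=\partial_1f_2-\partial_2f_1+[f_1,f_2],\qquad a_i=\partial_iz+[f_i,z].$$
A bracket of vertical fields differentiates only in $x_3$ and $x_4$. So in terms
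of the $\R^2$-valued jet coordinates $p=\partial_1f_2$ and
$p_i=\partial_i\partial_1f_2$,
$$z=p+(\mbox{terms free of }p,p_1,p_2),\qquad
a_i=p_i+(\mbox{terms free of }p_1,p_2).$$
The Jacobian of $(z,a_1,a_2)$ with respect to $(p,p_1,p_2)$ is thus triangular
with ones on the diagonal, and $M$ is a submersion.

It now suffices to check independence of the equations on $\R^6$. For $224$ and
$222$ they are coordinates. For $233$, vary $a_1$ and $a_2$ separately and use
$z\ne0$. For $223$, the function $t$ does not involve $z$, and $dt\ne0$ because
$(a_1,a_2)\ne0$. $\Box$

\medskip
Consequently $\D$ is generic if and only if, at each degenerate point of $Q$, the
equations of its type have independent differentials {\it on $Q$}. Type $222$
cannot then occur, since $6>4$.

\begin{lemma}
Let $Q$ and $\D$ be oriented and $\D$ generic. Then $\delta_1$ is transverse to
the zero section, and $0$ is a regular value of $t:\Si_1\to\R$. Away from $C$,
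the section $\delta_2$ is also transverse to the zero section. On
$\Si_1\setminus C$ the co-orientations given by $\delta_1$ and $\delta_2$ differ
by the sign of $t$.
\end{lemma}

{\sc Proof.} A point of $\Si_1$ has type $224$ or $223$. In both cases the
components of $z$ are among its equations, so $\delta_1$ is transverse there. A
point of $C$ has type $223$. There $dt$ is independent of the components of $dz$,
so it is nonzero on $T\Si_1=\ker dz$.

A point of $\Si\setminus\Si_1$ has type $233$. Its equations are the components
of $\delta_2$, so $\delta_2$ is transverse there. Near a point of
$\Si_1\setminus C$, write
$$\delta_2=B\delta_1,\qquad B:\Dp\to\D^*,\qquad
Bn=(n\wedge a_1,\ n\wedge a_2).$$
Then $\det B=a_1\wedge a_2=t\ne0$. As $\delta_1$ vanishes at the point, we have
$d\delta_2=B\,d\delta_1$ there. This gives both transversality and the sign.
$\Box$

\medskip
{\sc Proof of Theorem 1.} If $\D$ is Engel, then by (\ref{zeros}) neither
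$\delta_1$ nor $\delta_2$ has a zero, so both Chern classes vanish. Density
follows from Lemma 1 and (T). Now let $\D$ be generic, and use (\ref{zeros}) and
Lemma 2.

(a) Apply (E) to $\delta_1$.

(b) The surface $\Si_1$ is co-oriented in an oriented manifold, hence oriented.
Since $0$ is a regular value of $t$, the region $\{t\ge0\}\subset\Si_1$ is a
compact oriented surface with boundary $C$.

(c) Apply (E) to $\delta_2$ over $Q\setminus C$. It co-orients $\Si\setminus C$,
and shows that $c_1(\D^*)$ restricts to $[\Si\setminus C]$. By (R), no other
class does. The comparison of co-orientations is the last assertion of Lemma 2.
$\Box$

\medskip
Theorem 1 is now proved. A change of basis in $M$ also recovers the local picture
of \cite{KMS}.

\begin{proposition}
Let $\D$ be generic. Near each point of $C$ there are coordinates $(u,v,t,w)$ on
$Q$ and a frame of $\D^*$ in which
$$\delta_2=(u,vt),\qquad \Si_1=\{u=v=0\},\qquad \Si_2=\{u=t=0\}.$$
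Thus $\Si_2$ is smooth, and the co-orientation given by $\delta_2$ reverses
across $C$ on both $\Si_1$ and $\Si_2$. Moreover, genericity is a $C^3$-open
condition.
\end{proposition}

{\sc Proof.} Near a matrix of type $223$ we may assume $a_1\ne0$, after replacing
$(X_1,X_2)$ by $(X_2,-X_1)$ if necessary. Choose $e$, depending smoothly on
$a_1$, with $a_1\wedge e=1$. Write
$$z=va_1-ue,\qquad a_2=sa_1+te .$$
Here $t=a_1\wedge a_2$ as before, and $(u,v)$ is an invertible linear transform
of $z$. So for generic $\D$, the functions $u,v,t$ are part of a coordinate
system on $Q$. We have $\delta_2(X_1)=u$ and $\delta_2(X_2-sX_1)=vt$. Also $z=0$
means $u=v=0$, and ${\rm rank}\,M\le1$ means $u=t=0$. The co-orientation
$du\wedge d(vt)$ equals $t\,du\wedge dv$ on $\Si_1$ and $v\,du\wedge dt$ on
$\Si_2$, so it reverses across $C$. Away from $C$, smoothness of $\Si_2$ follows
from Lemma 2.

For openness, cover $Q$ by finitely many compact coordinate balls, on each of
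which one of these conditions holds:
\begin{itemize}
\item $\delta_2\ne0$;
\item $t\ne0$ and $z$ is a submersion;
\item $z\ne0$ and $(z\wedge a_1,z\wedge a_2)$ is a submersion;
\item $a_1\ne0$ and $(u,v,t)$ is a submersion.
\end{itemize}
Each condition survives $C^3$-small changes of $\D$, and each implies genericity
on its ball. In the last case this is because the types $224$, $233$ and $223$
are locally defined by $(u,v)$, $(u,t)$ and $(u,v,t)$. $\Box$

\medskip
{\sc Proof of Theorem 2.} Put $L=\Lambda^2\D$, and note that $L\cong L^*$ and
that $L\otimes L$ is trivial. By (\ref{change}), $\delta_1$ is a section of
$\Dp\otimes L$ and $\delta_2$ is a section of $\D^*\otimes\Lambda^2\Dp$. Likewise
$t$ is a section over $\Si_1$ of $\Lambda^2\Dp\otimes L\cong\Lambda^4TQ$. The
transversality assertions of Lemma 2 are local, so they still hold. By (E) and
(R),
$$[\Si_1]=w_2(\Dp\otimes L),\qquad [\Si]=w_2(\D^*\otimes\Lambda^2\Dp).$$
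The Whitney formula gives $w_1(\Dp)=q_1+d_1$ and
$w_2(\Dp)=q_2+d_2+d_1(q_1+d_1)$. For a plane bundle $E$ and a line bundle $\ell$,
one has $w_2(E\otimes\ell)=w_2(E)+w_1(E)w_1(\ell)+w_1(\ell)^2$. Substituting
yields the first two formulas. The third holds on $Q\setminus C$, where $\Si_1$
and $\Si_2$ are disjoint, and hence on $Q$ by (R). Finally, (E) applied to $t$
shows that $C$ is dual in $\Si_1$ to $i^*q_1$, where $i:\Si_1\to Q$ is the
inclusion. Thus $[C]=i_*i^*q_1=q_1[\Si_1]$. $\Box$

\medskip
{\sc Remark.} The arXiv version of \cite{KMS} gives $[C]=d_1[\Si_1]$. The factor
should be $q_1$. The later formula $[C]=q_1q_2+q_2d_1+d_1^3+q_3$ of \cite[\S4]{KS}
agrees with Theorem 2, as one sees by substituting
$q_3=d_1w_2(\Dp)+d_2w_1(\Dp)$.

\section{Open problems}

The two problems that close \cite{KMS} have been solved. Vogel \cite{V}
constructed an Engel structure on every parallelizable 4-manifold. Casals,
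P\'erez, del Pino and Presas \cite[Theorem 1]{CPPP} proved that every full flag
in $TQ$ with oriented 3-plane field is homotopic to the flag of an Engel
structure. If both classes in Theorem 1 vanish, then $\D$ and $\Dp$ are trivial,
so $\D$ belongs to such a flag and is homotopic to an Engel field. When the
classes do not vanish, there is a realization question to which I do not know the
answer.

{\sc Problem.} Fix a homotopy class of oriented plane fields on $Q$. Which
configurations $(\Si_1,\Si_2,C)$ satisfying the conclusions of Theorem 1 and
Proposition 1 are the degeneration loci of a generic field in that class?

\begin{thebibliography}{CPPP}

\bibitem[BT]{BT} R. Bott and L. Tu, {\it Differential Forms in Algebraic
Topology}, Springer, 1982.

\bibitem[CPPP]{CPPP} R. Casals, J. L. P\'erez, \'A. del Pino and F. Presas,
Existence $h$-principle for Engel structures, {\it Invent. Math.} 210 (2017);
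arXiv:1507.05342.

\bibitem[EM]{EM} Y. Eliashberg and N. Mishachev, {\it Introduction to the
$h$-Principle}, Amer. Math. Soc., 2002.

\bibitem[KMS]{KMS} M. Kazarian, R. Montgomery and B. Shapiro, Characteristic
classes for the degenerations of two-plane fields in four dimensions,
{\it Pacific J. Math.} 179 (1997), 355--370; arXiv:dg-ga/9704001.

\bibitem[KS]{KS} M. Kazarian and B. Shapiro, Giambelli-type formula for
subbundles of the tangent bundle, arXiv:alg-geom/9611016.

\bibitem[MA]{MA} J. Mart\'{\i}nez-Aguinaga, Existence and classification of
maximal growth distributions, arXiv:2308.10762.

\bibitem[MS]{MS} J. Milnor and J. Stasheff, {\it Characteristic Classes},
Princeton Univ. Press, 1974.

\bibitem[V]{V} T. Vogel, Existence of Engel structures, {\it Ann. of Math.} 169
(2009); arXiv:math/0411217.

\bibitem[Zh]{Zh} M. Zhitomirskii, Normal forms of germs of two-dimensional
distributions on $\R^4$, {\it Funct. Anal. Appl.} 24 (1990).

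\end{thebibliography}

\end{document}
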